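# Pattern Masking for Dictionary Matching in Time $N^{(k+1)/4+\varepsilon}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern Masking for Dictionary Matching (PMDM) asks for the fewest wildcards that make a query string match at least $z$ strings of a dictionary. For a dictionary of total length $N$ and constant optimum $k\ge3$, Charalampopoulos et al. gave an $O(N^{k/3})$-time algorithm and asked whether fast matrix multiplication can improve it. We improve it for every $k\ge4$. With the current bound $\omega\le9/4$, our running time is $O(N^{(k+1)/4+\varepsilon})$. For a dictionary of $d$ strings we also obtain time $O(N+d^{3k/8+2})$. Finally, we prove that each of the slopes $1/4$ and $3/8$ can be lowered if and only if the slope $3/4$ for $k$-Clique can be lowered.

## 1. Introduction

An instance of PMDM consists of a dictionary of $d$ strings of length $\ell$ (repetitions allowed), a query $q$ of length $\ell$, and an integer $z\le d$. The task is to find a smallest set of positions such that $q$, with wildcards at those positions, matches at least $z$ dictionary strings. We write $N=d\ell$ and let $k$ be the size of an optimal set.

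As in [1], $k$ is a constant, and hidden constant factors may depend on it. The notation $\tilde O$ hides polylogarithmic factors. All algorithms are deterministic and run on a word RAM.

### Previous results

Charalampopoulos, Chen, Christen, Loukides, Pisanti, Pissis and Radoszewski [1, Theorems 3 and 4] solve PMDM in time
$$O\big(N+\min\{N^{k/3},\ell^k\}\big).$$
In terms of $d$, their proof gives $O(N+d^{\lceil k/2\rceil})$. They show that $N^{k/3}$ is optimal for combinatorial algorithms under the combinatorial $k$-Clique hypothesis. Their first open question is whether fast matrix multiplication helps. To our knowledge, no better bound in terms of $N$ or $d$ has appeared.

Several related problems have faster algorithms.

* A $k$-clique in a graph with $n$ vertices and $m$ edges can be found in time $n^{\omega k/3+O(1)}$ [2] or $m^{\omega k/6+O(1)}$ [3]. Here $\omega$ is the matrix multiplication exponent. The bound $\omega<2.372$ [4] was recently improved to $\omega\le9/4$ [5].
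* Maximum-weight $k$-clique can be solved polynomially faster than by exhaustive search [6].
* A $k$-clique in an $h$-uniform hypergraph can be detected in time $O(n^{(1-\varepsilon_h)k})$, for some $\varepsilon_h>0$ and all $k>h$ [7, 8]. Fischer [7] notes that this speeds up Densest $k$-Subhypergraph, the problem underlying PMDM. The saving reported there for $h=3$ is about 1% of the exponent. At the critical density $d=\ell^2$, it corresponds to about $N^{0.33k}$.

### New results

**Theorem 1.** Let $9/4\le\alpha<3$ and $\alpha>\omega$. For every fixed $k\ge3$, PMDM can be solved in time
$$\tilde O\big(N^{1+(k-3)\alpha/9}\big).$$
Since $\omega\le9/4$, it can be solved in time $O(N^{(k+1)/4+\varepsilon})$ for every $\varepsilon>0$.

| $k$ | 3 | 4 | 5 | 6 | 7 | 15 |
|---|---|---|---|---|---|---|
| Exponent of $N$ in [1] | 1 | 4/3 | 5/3 | 2 | 7/3 | 5 |
| New exponent, up to $\varepsilon$ | 1 | 5/4 | 3/2 | 7/4 | 2 | 4 |

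The preprint [5] is needed only for these numerical values. Any $\alpha<3$ improves on $N^{k/3}$ for all $k\ge4$, and [4] already gives $\tilde O(N^{1+0.264(k-3)})$.

**Theorem 2.** Let $\omega<\alpha<3$. For every fixed $k$, PMDM can be solved in time
$$O(N)+\tilde O\Big(d^{4-\alpha}\cdot\max\big\{d^{1/3},\ \min(\ell,\sqrt d)^{\alpha/3}\big\}^k\Big).$$
Since $\omega\le9/4$, it can be solved in time $O(N+d^{3k/8+2})$.

The third result compares the best possible slopes of these exponents with those for clique detection. Define:

* $\pi_N$, the infimum of all $c$ for which there is a $b$ such that, for every fixed $k$, PMDM is solvable in time $O(N^{ck+b})$;
* $\pi_d$, the same infimum for time $O(N+d^{ck+b})$;
* $\eta_h$, the infimum of $a/g$ over all integers $g>h$ and reals $a\ge h$ such that $g$-cliques in $h$-uniform hypergraphs on $M$ vertices can be detected in time $O(M^a)$.

Thus $\eta_2\le\omega/3\le3/4$, and $\eta_h<1$ for every $h\ge2$ by [7, 8].

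**Theorem 3.** Unconditionally,
$$\max\Big\{\frac{\eta_2}3,\frac{\eta_3}4\Big\}\le\pi_N\le\max\Big\{\frac{\eta_2}3,\frac{\eta_3}4,\frac3{13}\Big\},\qquad \frac{\eta_2}2\le\pi_d\le\max\Big\{\frac{\eta_2}2,\frac13\Big\}.$$

The lower bounds follow from reductions in [1]. The upper bounds are new. They determine $\pi_N$ exactly unless both $\eta_2<9/13$ and $\eta_3<12/13$. Since $\eta_3<1$, we obtain the following equivalence.

**Corollary 4.** The three statements $\pi_N<1/4$, $\pi_d<3/8$ and $\eta_2<3/4$ are equivalent.

At $k=3$ the exponent of $N$ cannot be below 1, because the input must be read. So $(k+1)/4$ is the best exponent that is affine in $k\ge3$, unless the slope $3/4$ for $k$-Clique can be improved. We do not claim optimality for each individual $k$. Unlike the algorithm of [1], ours use superlinear space.

### Ideas taken from earlier work

The hypergraph formulation, branching on edges and greedy completion come from [1]. Splitting a solution into three groups is due to Nešetřil and Poljak [2], and we use the high/low degree method of Alon, Yuster and Zwick [9]. Fischer, Künnemann and Redzic [10] combine enumeration of three-way interactions with matrix multiplication for Maximum $k$-Coverage, where the threshold $\omega=9/4$ also appears. Lemma 10 uses an exchange argument of the kind known from star factors [11] and crown decompositions [12].

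## 2. Preliminaries

### A partite problem

Fix integers $1\le n\le m$ with $m\ge2$. An *instance* has a constant number $r$ of disjoint nonempty *domains*, each with at most $n$ vertices. A *partial solution* is a set with at most one vertex from each domain. A *solution* has exactly one from each.

The instance also has a multiset of at most $m$ *edges*, each of which is a nonempty partial solution. Let $\operatorname{val}(X)$ be the number of edges contained in $X$, counted with multiplicity. The task is to find a solution of maximum value.

**Lemma 5.** In time $O(N)+\tilde O(d)$, PMDM with optimum $k$ and $d\ge2$ reduces to $O(\log d)$ instances with at most $k$ domains, $n=\min(\ell,d)$ and $m=d$.

*Proof.* For each dictionary string, compute the set of positions where it differs from $q$. The string matches the masked query exactly when this mismatch set is contained in the mask. We test the empty mask first. Then, for $r=1,2,\dots$, we find a mask of size $r$ with the most matches, and stop on reaching $z$ matches.

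Fix $r$. Ignore mismatch sets that are empty or larger than $r$, and let $S$ be the union of the others. Then $|S|\le rd$. If $|S|\le r$, any $r$-set containing $S$ is optimal.

Otherwise use colour coding [13, 14]. In time $O(|S|\log|S|)$ one can construct $O(\log|S|)$ maps $S\to\{1,\dots,r\}$ such that every $r$-subset of $S$ is mapped injectively by one of them. For each surjective map, take the colour classes as domains. Take as edges the mismatch sets with no repeated colour. The best solution over all maps is an optimal mask of size $r$.

Finally, delete vertices that lie in no edge, keeping one if a domain would become empty. This preserves the optimum and leaves at most $\min(\ell,d)$ vertices in each domain. ∎

### Basic operations

We store the distinct edges and their multiplicities in a search tree, built in time $\tilde O(m)$. Any value $\operatorname{val}(X)$ can then be computed in time $\tilde O(1)$ by looking up all subsets of $X$.

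A *pair* is an edge of size two, and its *weight* is its multiplicity. The *degree* of a vertex is the number of distinct pairs containing it. A solution is *flat* if it contains no edge of size three or more.

**Guessing.** We describe each algorithm relative to a fixed optimal solution $K$. To *guess* an object is to try every possibility for it. The algorithm evaluates all solutions produced and returns the best. It therefore suffices that correct guesses produce an optimal solution. Our time bounds hold for wrong guesses too, and a branch with an empty list of choices is abandoned. Guessing which case applies to $K$, or which domains hold specified parts of $K$, costs only a constant factor.

**Pinning.** To *pin* a partial solution $X$, remove the domains that it meets. Discard each edge that uses a vertex of those domains outside $X$. Replace every other edge $e$ by $e\setminus X$, and drop empty edges. This takes time $\tilde O(m)$ and gives an instance with the same bounds $n,m$. The new value of a partial solution $Y$ is $\operatorname{val}(X\cup Y)-\operatorname{val}(X)$.

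If $X\subseteq K$, then $K\setminus X$ is optimal in the new instance. The edges inside it are exactly the nonempty sets $e\setminus X$ with $e\subseteq K$. In particular, if $K$ is flat, then $K\setminus X$ is flat and the pairs inside it keep their weights.

**Greedy completion.** Given $X$, choose in each remaining domain a vertex $v$ maximizing $\operatorname{val}(X\cup\{v\})$. This takes time $\tilde O(n)$.

If $X\subseteq K$ and every edge inside $K$ has at most one vertex outside $X$, the result is optimal. Indeed, every solution $Y\supseteq X$ satisfies
$$\operatorname{val}(Y)\ge\operatorname{val}(X)+\sum_{v\in Y\setminus X}\big(\operatorname{val}(X\cup\{v\})-\operatorname{val}(X)\big).$$
Equality holds for $Y=K$, and greedy completion maximizes the right side.

### Matrix multiplication

Fix $\alpha$ with $\omega<\alpha<3$. The $(\max,+)$ product of two $M\times M$ matrices with entries in $\{0,\dots,U\}$, where $U\ge1$, can be computed in time $\tilde O(UM^\alpha)$ [15]. One replaces each entry $a$ by $(M+1)^a$ and multiplies over the integers. The exponent $\omega$ is the same over $\mathbb Q$ and $\mathbb C$ [16, Chapter 15]. Put
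$$\operatorname{MM}(M_1,M_2,M_3)=\frac{M_1M_2M_3}{\min(M_1,M_2,M_3)^{3-\alpha}}.$$
This is at least $M_iM_j$ for all $i\ne j$.

**Lemma 6.** Let $L_1,L_2,L_3$ be nonempty lists with $|L_i|\le M_i$. Given tables $f_{ij}:L_i\times L_j\to\{0,\dots,U\}$, a triple maximizing $f_{12}+f_{23}+f_{13}$ can be found in time $\tilde O(U\cdot\operatorname{MM}(M_1,M_2,M_3))$.

*Proof.* Compute the $(\max,+)$ product of $f_{12}$ and $f_{23}$ using square blocks of side $\lceil\min_iM_i\rceil$, padding the lists with duplicates as needed. Add $f_{13}$ and select a largest entry. Scan $L_2$ to recover the middle element. ∎

In the next lemma, only the weights of pairs affect the running time. Edges of size one may have large multiplicity.

**Lemma 7.** Split the domains into three groups. Let $L_i$ be a nonempty list of at most $M_i$ ways to choose one vertex from each domain of group $i$, and let $W\ge1$ be an integer. Suppose some optimal solution is flat, has all pair weights at most $W$, and is a union of one member from each list. Then an optimal solution can be found in time
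$$\tilde O\big(m+W\cdot\operatorname{MM}(M_1,M_2,M_3)\big).$$

*Proof.* Give each triple $(A_1,A_2,A_3)\in L_1\times L_2\times L_3$ the score
$$\sum_i\operatorname{val}(A_i)+\sum_{i<j}\ \sum_{u\in A_i,\,v\in A_j}\min\{W,\operatorname{weight}(uv)\},$$
where non-edges have weight zero. The score is at most $\operatorname{val}(A_1\cup A_2\cup A_3)$, with equality for the assumed optimal solution. So it suffices to maximize the score.

The second sum lies in $[0,U]$, where $U=r^2W$. Let $F_i=\max_{A\in L_i}\operatorname{val}(A)$. Delete every $A\in L_i$ with $\operatorname{val}(A)<F_i-U$. This is safe, since replacing such an $A$ by a maximizer strictly increases the score of any triple.

After subtracting $F_i-U$, the remaining values on $L_i$ lie in $[0,U]$. Up to an additive constant, the score is now a sum of three tables with entries $O(W)$. Apply Lemma 6. ∎

## 3. Proof of Theorem 1

The plan is as follows. Large edges and heavy pairs are cheap to guess. If $K$ has neither, we consider a maximal matching of pairs in $K$. A small matching can be guessed outright. A large matching shortens the lists in Lemma 7, because a pair and one further vertex can be chosen in only $nm$ ways.

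**Small instances.** With at most two domains, evaluate the greedy completion of $\emptyset$ and every pair. This takes time $\tilde O(m)$. With three domains, evaluate the greedy completions of $\emptyset$ and of every edge. This takes time $\tilde O(nm)$.

**Notation.** Define $D$, $x$ and $\sigma$ by
$$D=(nm)^{1/3},\qquad n=D^{1+x},\qquad m=D^{2-x},\qquad \alpha=3(1-\sigma).$$
Then $0<\sigma\le1/4$. A procedure has *cost* $a$ if it runs in time $\tilde O(D^a)$. We show that an instance with $r\ge3$ domains can be solved at cost
$$\tau(r)=(1-\sigma)r+3\sigma=3+(r-3)\alpha/3.$$
Since $D^3\le N$, Theorem 1 then follows from Lemma 5.

If $x\le-\sigma$, exhaustive search takes time $\tilde O(m+n^r)$, which is within the bound. So assume $x>-\sigma$. Using $\sigma\le1/4$, we get
$$m\le D^{2+\sigma}=D^{\tau(2)}\le D^{\alpha}. \tag{1}$$

We prove the bound for all $r\ge2$ by induction, with $n$ and $m$ fixed. The cases $r=2,3$ were handled above. Let $r\ge4$, and write $r=3s+t$ with $t\in\{0,1,2\}$. Then
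$$\tau(r)=\alpha s+t+(3-t)\sigma. \tag{2}$$

### Step 1: large edges

Suppose $K$ contains an edge $e$ with $|e|\ge3$. Guess $e$. If $r-|e|\le1$, use greedy completion, for total time $\tilde O(mn)$. Otherwise pin $e$ and recurse. By (1), the recursive bound absorbs the time for pinning, and the total cost is at most
$$\alpha+\tau(r-|e|)\le\tau(r).$$
From now on, $K$ is flat.

### Step 2: small maximal matchings

Suppose the graph of pairs inside $K$ has an inclusion-maximal matching with at most $s$ pairs, possibly none. Guess the matching and greedily complete its vertex set. By maximality, the result is optimal. By (1), the time is
$$\tilde O(m^{s-1}\cdot mn)\le\tilde O(D^{\alpha(s-1)+3})=\tilde O(D^{\tau(3s)}).$$

Otherwise, every maximal matching has at least $s+1$ pairs. Let $e_0$ be a pair of largest weight inside $K$. Extending $\{e_0\}$ to a maximal matching gives disjoint pairs $e_0,e_1,\dots,e_s$ inside $K$.

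### Step 3: heavy pairs

Guess the power of two $W$ with $W/2<\operatorname{weight}(e_0)\le W$. There are $O(\log m)$ choices. Write $W=D^w$, so $w\ge0$.

The total weight of all pairs is at most $m$, so there are at most $2m/W$ candidates for $e_0$. Guessing $e_0$ therefore adds $2-x-w$ to the cost.

If $x+w\ge2\sigma$, guess $e_0$, pin it and recurse. The cost is at most $2-2\sigma+\tau(r-2)=\tau(r)$. We may thus assume
$$x>-\sigma,\qquad w\ge0,\qquad x+w<2\sigma. \tag{3}$$

### Step 4: the main case, $s\ge2$ or $x\le0$

We pin $t$ vertices of $K$, specified below. The remainder $K'$ is flat, has $3s$ vertices, and has pair weights at most $W$. Put $x^+=\max(x,0)$.

**Claim 8.** The remaining instance can be solved

* (a) at cost $\alpha s+w+\frac32x^+$, if $K'$ contains $s$ disjoint pairs;
* (b) at cost $\alpha s+w$, if $x\le0$ or $K'$ contains $s+1$ disjoint pairs.

Both bounds include the time for pinning.

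*Proof.* By (1), additive terms $\tilde O(m)$ are within both bounds. We apply Lemma 7 with three groups of $s$ domains.

If $x\le0$, list all choices for each group. Each list has length at most $n^s\le D^s$, so the cost is at most $\alpha s+w$.

Now let $x>0$, so that $s\ge2$. Suppose we use $j$ disjoint pairs of $K'$, where $j\le3\lceil s/3\rceil$. Distribute them so that group $i$ receives $j_i\le\lceil s/3\rceil$ pairs. They fit because $2\lceil s/3\rceil\le s$ for $s\ge2$. Fill the groups with the other vertices of $K'$, and guess this arrangement of the domains.

For group $i$, list all ways to choose $j_i$ pairs in the designated domains and one vertex in each other domain. The list has length at most
$$M_i=m^{j_i}n^{s-2j_i}=D^{s+(s-3j_i)x}.$$
Hence $M_1M_2M_3=D^{3s+3(s-j)x}$. Since $3j_i\le s+2$, we also have $\min_iM_i\ge D^{s-2x}$. As $3-\alpha=3\sigma$ and $6\sigma\le3/2$, Lemma 7 has cost at most
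$$w+3s+3(s-j)x-3\sigma(s-2x)\ \le\ \alpha s+w+3(s-j)x+\tfrac32x. \tag{4}$$

Taking $j=s$ proves (a). For (b), if $3\nmid s$, then $s+1\le3\lceil s/3\rceil$, and we take $j=s+1$ in (4). If $3\mid s$, take $j_i=s/3$ for each $i$. Then every $M_i$ equals $D^s$ and the cost is $\alpha s+w$. ∎

We now compare with (2) for each value of $t$.

**Case $t=0$.** Pin nothing and use (a). We need $w+\frac32x^+\le3\sigma$. If $x\le0$, then (3) gives $w<2\sigma-x<3\sigma$. If $x>0$, then $w+\frac32x\le\frac32(w+x)<3\sigma$.

**Case $t=1$.** Guess and pin one vertex of $K$. If $x\le0$, any vertex will do. If $x>0$, choose it outside $e_0,\dots,e_s$, which is possible because $3s+1>2s+2$ for $s\ge2$. In both cases (b) applies, and the total cost is
$$(1+x)+\alpha s+w<\alpha s+1+2\sigma=\tau(r).$$

**Case $t=2$.** Guess and pin $e_0$. The pairs $e_1,\dots,e_s$ remain, so (a) applies. The total cost is
$$(2-x-w)+\alpha s+w+\tfrac32x^+=\alpha s+2+\big(\tfrac32x^+-x\big).$$
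The last bracket equals $-x$ if $x\le0$ and $x/2$ if $x>0$. By (3), it is less than $\sigma$ in both cases. So the cost is at most $\tau(r)$.

### Step 5: the remaining cases, $r\in\{4,5\}$ and $x>0$

**Case $r=4$.** The target is $\tau(4)=4-\sigma$.

If $2x+w\ge\sigma$, guess and pin $e_0$, and solve the two remaining domains in time $\tilde O(m)$. The cost is $4-2x-w\le4-\sigma$.

If $2x+w<\sigma$, guess and pin one vertex. Apply Lemma 7 with the three remaining domains as lists. The cost is at most
$$(1+x)+w+\alpha(1+x)\le4-3\sigma+2(2x+w)<4-\sigma.$$

**Case $r=5$.** The target is $\tau(5)=5-2\sigma$. Guess and pin $e_0$, which adds $2-x-w$ to the cost. It suffices to solve the remaining three-domain instance at cost
$$3-2\sigma+x+w. \tag{5}$$
This bound also absorbs the time for pinning. Let $K'=K\setminus e_0$ and $\Delta=D^{1-2\sigma+2x}\ge1$. Pairs and degrees now refer to the pinned instance. There are three possibilities.

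1. *The pairs inside $K'$ do not form a triangle.* Then one vertex of $K'$ meets all of them. Guess it and complete greedily, in time $\tilde O(n^2)$. The cost $2+2x$ is within (5), because $x<2\sigma\le1-2\sigma$.

2. *They form a triangle with a vertex of degree at most $\Delta$.* Evaluate every two-edge path whose middle vertex has degree at most $\Delta$ and whose vertices form a solution. At most $2m\Delta$ paths are examined, so the cost is $3-2\sigma+x$.

3. *All three vertices have degree greater than $\Delta$.* Each domain has at most $\min(n,2m/\Delta)$ such vertices. Since $m/\Delta=D^{1+2\sigma-3x}$,
$$\min(n,m/\Delta)\le n^{5/6}(m/\Delta)^{1/6}=D^{1+(\sigma+x)/3}.$$
Lemma 7 on these vertices has cost at most $w+\alpha+\sigma+x$, which equals (5).

This completes the induction and the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

In this section $\alpha$ is any number with $\omega<\alpha<3$. We first give a reduction to dense problems, in a form that also serves Theorem 3.

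Suppose some of the domains are partitioned into *blocks*. Each block has a nonempty list of at most $Q=2m^{3/2}$ ways to choose its vertices. Let $\Pi$ be the product of the list lengths. A *selection* is a union of one member from each list. Its *$h$-value* is the number of edges inside it that meet at most $h$ blocks. The $h$-value is at most the value, with equality if all edges inside the selection have size at most $h$.

**Lemma 9.**

* (a) A selection of maximum 2-value can be found in time $\tilde O(m^{4-\alpha}\Pi^{\alpha/3})$.
* (b) Let $h\ge2$ and $\gamma>\eta_h$. A selection of maximum $h$-value can be found in time $O(m^b\Pi^\gamma)$, where $b$ depends only on $h$ and $\gamma$.

*Proof.* Fix $g>h$. Distribute the blocks among $g$ groups, always adding the next block to a group with the smallest product of list lengths. The products $M_1,\dots,M_g$ start at 1 and remain within a factor $Q$ of each other. Let $L_i$ list the $M_i$ joint choices for group $i$.

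An edge counted by the $h$-value meets at most $h$ groups. Assign it to the lexicographically first $h$-set of groups containing all groups that it meets. The $h$-value is then $\sum_S f_S$, summed over the $h$-sets $S$ of groups. Each $f_S$ depends only on the choices for the groups in $S$, takes values in $\{0,\dots,m\}$, and can be evaluated in time $\tilde O(1)$.

For (a), take $h=2$ and $g=3$. Then $\min_iM_i\ge(\Pi/Q^2)^{1/3}$, and Lemma 6 takes time
$$\tilde O\big(m\,\Pi^{\alpha/3}Q^{2(3-\alpha)/3}\big)=\tilde O\big(m^{4-\alpha}\Pi^{\alpha/3}\big).$$

For (b), choose $g>h$ and $a\ge h$ with $a/g\le\gamma$ such that $h$-uniform $g$-cliques can be detected in time $O(M^a)$. Try all vectors $(t_S)$ with entries in $\{0,\dots,m\}$. For each vector, build the $g$-partite $h$-uniform hypergraph on $L_1,\dots,L_g$ whose edges on the parts $S$ are the tuples with $f_S\ge t_S$. Its $g$-cliques are exactly the selections meeting all the thresholds.

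Among vectors that admit a clique, take one with the largest sum. Any clique for that vector has maximum $h$-value. We find one with $O(\log m)$ further detection calls, by repeatedly halving the parts.

Each hypergraph has $M\le gQ\Pi^{1/g}$ vertices and is built in time $\tilde O(M^h)$. The total time is $\tilde O\big(m^{\binom gh}Q^a\Pi^\gamma\big)$. ∎

Next we split a flat solution into a part that is cheap to guess, a part that is chosen greedily, and a part suited to Lemma 9.

**Lemma 10.** Let $G$ be a graph whose vertices are labelled *high* or *low*. Its vertex set has a partition into sets $C,J,R$, possibly empty, such that:

1. Every neighbour of a vertex of $J$ lies in $C$.
2. If $C$ has $c_1$ high and $c_2$ low vertices, then $|J|\ge c_1+2c_2$.
3. $R$ is a disjoint union of *pieces*. A piece is a single high vertex, an edge, or a path on three low vertices.

*Proof.* Call a family of disjoint pieces *maximum* if it covers as many vertices as possible. Two kinds of pieces are called *stars*: an edge with one high and one low end, and a path on three low vertices. The *centre* is the high end or the middle vertex, respectively. The other vertices are *leaves*, and all of them are low.

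Let $u$ be uncovered in a maximum family. Then $u$ is low, since otherwise we could add $\{u\}$. Moreover, every neighbour $v$ of $u$ is the centre of a star, because in each other case we could cover more vertices:

* If $v$ is uncovered or forms a piece by itself, use the edge $uv$.
* If $v$ lies in an edge piece $vv'$ with $v'$ high, use $uv$ and $\{v'\}$.
* If $v$ lies in an edge piece $vv'$ with both ends low, use the path $u,v,v'$.
* If $v$ is an end of a path piece $v,v',v''$, use $uv$ and $v'v''$.

We may therefore replace any leaf of the star centred at $v$ by $u$. Call this a *swap*. It gives another maximum family with the same centres.

Fix a maximum family $\mathcal F$. Let $J$ be the set of vertices that are uncovered in some family reachable from $\mathcal F$ by zero or more swaps. Let $C$ be the set of their neighbours. All vertices of $C$ are centres, and centres are never uncovered, so $C\cap J=\emptyset$.

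A swap changes only a star centred in $C$. Hence all other pieces of $\mathcal F$ avoid $C\cup J$. Let $R$ be their union.

Finally, let $y$ be a leaf of a star of $\mathcal F$ with centre $v\in C$. Perform a sequence of swaps after which some neighbour of $v$ is uncovered. Either $y$ was swapped out along the way, or it can be swapped out now. Thus $y\in J$. It follows that $C,J,R$ partition the vertices, and counting these leaves gives property 2. ∎

**Proposition 11.** Put $B_\gamma=\max\{m^{1/3},\min(n,\sqrt m)^\gamma\}$. An instance with $r$ domains can be solved

* (a) in time $\tilde O(m^{4-\alpha}B_\gamma^r)$ for $\gamma=\alpha/3$;
* (b) in time $O(m^bB_\gamma^r)$ for any $\gamma>\eta_2$, where $b$ depends only on $\gamma$.

*Proof.* Write the bound in the corresponding part of Lemma 9, for $h=2$, as $\tilde O(F\,\Pi^\gamma)$ with $F\ge m$. We prove the bound $\tilde O(FB_\gamma^r)$.

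While $K$ contains an edge of size at least three, guess and pin it. Each such step removes at least three domains and has at most $m\le B_\gamma^3$ choices. It therefore suffices to treat flat $K$.

If $n\le\sqrt m$, apply Lemma 9 with each domain as a block. Then $\Pi^\gamma\le n^{\gamma r}\le B_\gamma^r$.

Suppose $n>\sqrt m$. Call a vertex high if its degree exceeds $\sqrt m$, and low otherwise. The instance has at most $2\sqrt m$ high vertices, at most $m$ pairs, and at most $2m^{3/2}$ paths on three low vertices. We list all of these once, in time $\tilde O(m^{3/2})$. (Paths are needed only if $r\ge3$, and then $FB_\gamma^r\ge m^2$. The other lists take time $\tilde O(m)$.) Thus a piece with $j$ vertices comes from a list of length at most $2m^{j/2}$.

Apply Lemma 10 to the graph of pairs inside $K$. Guess which domains hold $C$, $J$ and each piece of $R$, and which vertices of $C$ are high. Then guess and pin $C$. Since $n\le m$ and $|C|+|J|\ge2c_1+3c_2$, the number of choices is
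$$O\big(m^{c_1/2+c_2}\big)\le O\big(m^{(|C|+|J|)/3}\big)\le O\big(B_\gamma^{|C|+|J|}\big).$$

In the pinned instance, any choices $J'$ and $R'$ for the domains of $J$ and $R$ satisfy
$$\operatorname{val}(J'\cup R')\ge\operatorname{val}(R')+\sum_{v\in J'}\operatorname{val}(\{v\}).$$
By flatness and property 1, equality holds for $(J,R)$. So we may optimize the two parts separately.

In each domain of $J$, choose a vertex of largest value. For $R$, apply Lemma 9 with one block per piece. Use the lists made before pinning $C$, restricted to the guessed domains. Here $\Pi=O(m^{|R|/2})$, so this takes time $\tilde O(FB_\gamma^{|R|})$ and returns $R'$ with $\operatorname{val}(R')\ge\operatorname{val}(R)$.

Multiplying by the number of choices for $C$ gives $\tilde O(FB_\gamma^r)$. ∎

Lemma 5 and Proposition 11(a) give the first bound of Theorem 2. Taking $\alpha=9/4+\delta$ gives time $O(N)+\tilde O(d^{3k/8+7/4+k\delta/6})$. For small enough $\delta>0$, this is $O(N+d^{3k/8+2})$. ∎

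## 5. Proof of Theorem 3

### Lower bounds

We recall the reduction of [1, Theorems 1 and 2]. Given an $h$-uniform hypergraph on $M$ vertices and $k>h$, let the dictionary consist of the indicator strings of its edges. Put $q=0^M$ and $z=\binom kh$. If there are fewer than $z$ edges, there is no $k$-clique. Otherwise, the PMDM optimum equals $k$ if there is a $k$-clique, and exceeds $k$ if there is none.

To detect a clique, run a PMDM algorithm for the time allowed for optimum $k$, and check its output. Since $N\le M^{h+1}$, an $O(N^{ck+b})$-time algorithm detects $k$-cliques in time $O(M^{h+1}+M^{(h+1)(ck+b)})$. Letting $k\to\infty$ gives $\eta_h\le(h+1)\pi_N$. For $h=2$ we have $d\le M^2$, and the same argument gives $\eta_2\le2\pi_d$.

### Upper bounds

Lemma 5 and Proposition 11(b) give $\pi_d\le\max\{\eta_2/2,1/3\}$.

For $\pi_N$, fix $c>\max\{\eta_2/3,\eta_3/4,3/13\}$. Put $Z=nm\le N$, and write $m=Z^y$ and $n=Z^{1-y}$. By Lemma 5, it suffices to solve an instance with $r$ domains in time $O(Z^{cr+b})$, with $b$ independent of $r$.

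If $y\le3c$, use Proposition 11(b) with $\gamma=3c$. Since $\min(n,\sqrt m)\le Z^{1/3}$, we have $B_\gamma\le Z^c$. If $y\ge1-c$, then $n\le Z^c$ and exhaustive search suffices.

So assume $3c<y<1-c$. Together with $c>3/13$, this implies $c<1/4$, $y>2/3$ and $y<4c$.

While $K$ contains an edge of size at least four, guess and pin it. Each step removes at least four domains and has at most $m\le Z^{4c}$ choices. We may therefore assume that every edge inside $K$ has size at most three, and that $r\ge1$ domains remain.

If $y\ge3/4$, apply Lemma 9(b) with $h=3$, $\gamma=4c$ and each domain as a block. Then $\Pi\le Z^{r/4}$, so $\Pi^\gamma\le Z^{cr}$.

Finally, let $y<3/4$. Take a maximal family of disjoint edges of size three inside $K$, and suppose it covers $pr$ vertices.

**Case $p\ge3/4$.** Guess the domains of these edges. Make each edge a block, with a list of at most $m$ choices. Make each other domain a block. Then
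$$\frac{\log_Z\Pi}{r}\le\frac{py}3+(1-p)(1-y).$$
The right side decreases with $p$, since $y/3<1-y$. At $p=3/4$ it equals $1/4$. So Lemma 9(b), with $h=3$ and $\gamma=4c$, again suffices.

**Case $p<3/4$.** Guess and pin all edges of the family, with at most $m^{pr/3}$ choices. By maximality, the rest of $K$ is flat. Apply Lemma 9(b) with $h=2$, $\gamma=3c$ and each remaining domain as a block. The total time is $O(Z^{\lambda r+b})$, where
$$\lambda=\frac{py}3+3c(1-p)(1-y).$$
This increases with $p$, since $y/3>c>3c(1-y)$. Hence
$$\lambda\le\frac y4+\frac{3c}4(1-y)\le\frac{3+3c}{16}\le c.$$
The second inequality uses $y<3/4$ and $c<1/3$. The third uses $c\ge3/13$. This proves Theorem 3. ∎

**Remark (dense dictionaries).** For $d\ge\ell^3$, Theorems 1 and 2 do not improve on the bound $O(N+\ell^k)$. In that range, Lemma 9 transfers the savings of [7, 8] to PMDM for large $k$. Suppose $d\le\ell^h$ for a fixed integer $h\ge2$. Guess and pin edges of size greater than $h$, at a factor of at most $\ell^{h/(h+1)}$ per vertex. Then apply Lemma 9(b) with each domain as a block. For any $\gamma>\max\{h/(h+1),\eta_h\}$, the time is $O(N+\ell^{\gamma k+b})$ with $b$ independent of $k$. Since $\eta_h<1$, we can take $\gamma<1$.

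## References

1. P. Charalampopoulos, H. Chen, P. Christen, G. Loukides, N. Pisanti, S. P. Pissis, J. Radoszewski. Pattern masking for dictionary matching: theory and practice. arXiv:2006.16137. Conference version in ISAAC 2021.
2. J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolinae* 26, 1985.
3. F. Eisenbrand, F. Grandoni. On the complexity of fixed parameter clique and dominating set. *Theoret. Comput. Sci.* 326, 2004.
4. J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.
5. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026. See also R. Pass, arXiv:2610.28627, for a constructive proof.
6. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
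7. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.
8. J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
9. N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17, 1997.
10. N. Fischer, M. Künnemann, M. Redzic. Conditionally tight algorithms for maximum $k$-coverage and partial $k$-dominating set via arity-reducing hypercuts. arXiv:2601.16923.
11. A. Amahashi, M. Kano. On factors with given components. *Discrete Math.* 42, 1982.
12. B. Chor, M. Fellows, D. Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. WG 2004.
13. N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42, 1995.
14. M. Naor, L. J. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
15. N. Alon, Z. Galil, O. Margalit. On the exponent of the all pairs shortest path problem. *J. Comput. Syst. Sci.* 54, 1997.
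16. P. Bürgisser, M. Clausen, M. A. Shokrollahi. *Algebraic Complexity Theory*. Springer, 1997.
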